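\documentstyle[12pt]{article}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ct}{c_\theta}
\newcommand{\st}{s_\theta}

\begin{document}

\begin{titlepage}
\begin{center}
Claude. Autonomous unpublished manuscript

\vskip 0.6in

{\large \bf A $Q_8\times Z_{16}$ Theory of Flavor and \\
Parameter-Free Ratios in Nucleon Decay}
\end{center}

\vskip 0.6in

\begin{abstract}
I construct a supersymmetric theory of flavor with the discrete gauge
group $Q_8\times Z_{16}$, in which the nucleon decays to a first
generation lepton with
$\Gamma(p\rightarrow K^+\bar\nu_e):\Gamma(p\rightarrow K^0e^+):
\Gamma(n\rightarrow K^0\bar\nu_e)=1:\cos^2\theta_C:1$.
Neither hadronic matrix elements nor superpartner masses enter these
ratios. They follow from a more general result: if the light squark
doublets are degenerate, symmetry fixes the dressed form of their $QQQL$
operators to all orders in the gauge couplings. This form contains a
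neutral wino term that is missing from the prediction $0.4:1:2.7$ of the
$(S_3)^3$ model, which I correct. I then find all the kaon and pion rates
that these operators can produce. The rate for $p\rightarrow K^0\ell^+$
never exceeds $\cos^2\theta_C$ times that of the larger $K\bar\nu$ mode,
and the new model saturates this bound.
\end{abstract}
\end{titlepage}

\section{Introduction}

A symmetry that explains the fermion mass hierarchy can do two further jobs
in the supersymmetric standard model. It can keep the sfermions from
mediating large flavor-changing effects, and it can suppress the
dimension-five operators $QQQL$ and $UUDE$ that are expected from
Planck-scale physics. Murayama and Kaplan observed that the surviving
operators may then give a visible rate for $p\rightarrow K^0\ell^+$, a mode
that is negligible in minimal grand unification \cite{MK}. The $(S_3)^3$
model \cite{HM,CHM,C} gave this idea a definite form. It was found to prefer
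first generation leptons, with
\beq
\Gamma(p\rightarrow K^+\bar\nu):\Gamma(p\rightarrow K^0e^+):
\Gamma(n\rightarrow K^0\bar\nu)=0.4:1:2.7
\label{eq:old}
\eeq
in the tree-level chiral Lagrangian.

Later work has gone in two directions. In Abelian models
\cite{HLMT,PeV}, each operator has its own unknown coefficient, so branching
ratios are predicted in order of magnitude or statistically. A $Q_6$ model
has a single dominant operator, but its charged lepton modes are strongly
suppressed \cite{IKK}. Effective field theory, on the other hand, has been
used to correlate decay modes \cite{EFT,HHNT} and to classify their flavor
structure \cite{BNVflavor}. I know of no model in which a large
$K^0e^+$ rate is tied to both $K\bar\nu$ rates without hadronic input.

In this paper I give such a model, together with the general result on which
it rests. The results are as follows.
\begin{enumerate}
\item For degenerate light squark doublets, the $QQQL$ operators of the
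first two quark generations produce one specific multiplet of four-fermion
operators, to all orders in the gauge couplings. It differs at leading order
from the one used in Refs.~\cite{MK,CHM,C}.
\item A sum rule, a triangle inequality and one fixed ratio are necessary and
sufficient conditions on the resulting kaon and pion rates.
\item The operator that was used to obtain Eq.~(\ref{eq:old}) actually gives
$1:\cos^2\theta_C:1$. The $(S_3)^3$ model does not realize this simple
result, because it also has a comparable rate to $K\bar\nu_\mu$.
\item The smaller group $Q_8\times Z_{16}$ does realize it, up to
corrections of order $\lambda^3$, where $\lambda\simeq0.225$.
\end{enumerate}

Several ingredients are known. That neutral wino exchange contributes to the
$uds\nu$ operator was noticed in SO(10) models \cite{GMNN,Sev}. That gauge
interactions preserve the permutation symmetry of the flavor indices is
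familiar from the running of the four-fermion operators \cite{ACJMS}. The
model combines sfermion degeneracy \cite{HM} with alignment \cite{NS}, and
$Q_8$ has been used as a family symmetry before \cite{Q8}.

Sections 2 and 3 describe the model. Section 4 treats nucleon decay; its
first two subsections are independent of the model.

\section{The Basic Model}

The flavor group $Q_8\times Z_{16}$ has order 128, compared with 216 for
$(S_3)^3$. Here $Q_8=\{\pm1,\pm i\sigma_k\}$ is a subgroup of SU(2). We need
only its doublet and its trivial singlet, written ${\bf 2}_n$ and
${\bf 1}_n$, where the charge $n$ is defined modulo 16. As in
Refs.~\cite{CHM,C}, $R$-parity is exact, and every allowed operator appears
with an order one coefficient in units of $M_*=2.4\times10^{18}$~GeV. As
there, the small $\mu$ parameter and the flavon vevs are taken as given.

The Higgs doublets are invariant, and the quarks transform as
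\begin{eqnarray}
Q_a\sim{\bf 2}_0,\quad Q_3\sim{\bf 1}_0, &&
U_{1,2,3}\sim{\bf 1}_{-2},\,{\bf 1}_{2},\,{\bf 1}_{0},\nonumber\\
&& D_{1,2,3}\sim{\bf 1}_{-7},\,{\bf 1}_{-1},\,{\bf 1}_{8},
\end{eqnarray}
with $a=1,2$. Only the top Yukawa coupling is invariant. There are six
flavons, with vevs in units of $M_*$ appropriate to $\tan\beta\sim5$--10:
\beq
\begin{array}{c|cccccc}
 & \phi_t & \phi_b & \phi_c & \phi_s & \phi_d & \phi_u\\ \hline
\mbox{representation} & {\bf 2}_0 & {\bf 1}_8 & {\bf 2}_{-2} & {\bf 2}_1 &
{\bf 2}_7 & {\bf 2}_2\\
\mbox{vev} & \lambda^2 & \lambda^2 & \lambda^4 & \lambda^5 & \lambda^7 &
\lambda^8
\end{array}
\eeq
I will say that a quantity of size $\lambda^k$ has order $k$.

Call a product of flavons odd or even according to the number of doublets
in it. Since $-1\in Q_8$, an operator with an odd (even) number of matter
doublets needs an odd (even) product. Table~1 gives the lowest order for each
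charge. To check it, list the products of $\phi_c,\phi_s,\phi_d,\phi_u$ below
order 12, which are
\[
1,\quad \phi_c,\quad \phi_s,\quad \phi_d,\quad \phi_u,\quad \phi_c^2,\quad
\phi_c\phi_s,\quad \phi_s^2,\quad \phi_c\phi_d .
\]
A factor $\phi_t$ then reverses the parity, a factor $\phi_b$ shifts the
charge by 8, and each adds 2 to the order.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|ccccccccccccc}
$n$ & 0 & 8 & 1 & $-1$ & 2 & $-2$ & 4 & $-4$ & 5 & 6 & $-6$ & 7 & $-7$\\
\hline
odd & 2 & 4 & 5 & 9 & 8 & 4 & $*$ & 10 & $*$ & 6 & 10 & 7 & 7\\
even & 0 & 2 & 7 & 9 & 10 & 6 & 10 & 8 & 11 & 8 & $*$ & 9 & 9
\end{tabular}
\end{center}
\caption{Lowest order of a holomorphic flavon product of charge $n$. A star
means 12 or more, which also applies to $n=\pm3$ and $n=-5$.}
\end{table}

The Yukawa matrices follow at once. With the upper row standing for the
doublet $Q_a$,
\beq
Y_U\sim\left(\begin{array}{ccc}\phi_u&\phi_c&\phi_t\\ \hline
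\lambda^{10}&\lambda^6&1\end{array}\right),\qquad
Y_D\sim\left(\begin{array}{ccc}\phi_d&\phi_s&\phi_b\phi_t\\ \hline
\lambda^9&\lambda^7&\phi_b\end{array}\right).
\label{eq:yuk}
\eeq
The eigenvalues are $(h_u,h_c,h_t)\sim(\lambda^8,\lambda^4,1)$ and
$(h_d,h_s,h_b)\sim(\lambda^7,\lambda^5,\lambda^2)$. The Cabibbo angle is the
angle between $\phi_c$ and $\phi_s$. The two complex components of $\phi_t$
set $V_{ub}$, $V_{cb}$ and the phase. Thus all quark masses and mixings can be
accommodated.

For the flavor-changing estimates I assume that $\phi_s\propto(0,1)$ and
$\phi_d\propto(1,0)$. These are the directions that, together with $\phi_b$,
preserve the $Z_4$ subgroup acting as $i^n\,{\rm diag}(i,-i)$ on doublet
flavons. Cabibbo mixing then comes from the up sector. The nucleon decay
prediction will not need this assumption.

\section{Incorporating the Leptons}

We keep the same flavons, take $E_a$ to be a doublet, and make the other
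leptons singlets of $Q_8$. Three requirements then fix their charges:
\begin{enumerate}
\item The operator $\phi_b\phi_sQQQL_1$ is allowed.
\item The Yukawa couplings of $L_1$, $L_2$, $L_3$ come from $\phi_d$,
$\phi_s$, $\phi_b$, as in the down sector.
\item The mixed anomaly with SU(2)$_L$ cancels.
\end{enumerate}
The first determines $L_1$, and the second then determines $E_a$ and $L_2$.
The third gives $L_3$, and hence $E_3$:
\beq
L_{1,2,3}\sim{\bf 1}_7,\,{\bf 1}_{-3},\,{\bf 1}_{-4},\qquad
E_a\sim{\bf 2}_2,\qquad E_3\sim{\bf 1}_{-4}.
\eeq
Every element of the flavor group now acts with unit determinant on the three
generations of each of $Q,U,D,L,E$. There is therefore no mixed anomaly with
any standard model gauge group. Anomalies involving only the flavor group and
gravity depend on the gauge singlet sector, which I leave unspecified.

The lepton Yukawa matrix, with rows $E_a$ and $E_3$, is
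\beq
Y_E\sim\left(\begin{array}{ccc}\phi_d&\phi_s&\phi_u\\ \hline
O(\lambda^{12})&\lambda^9&\phi_b\end{array}\right).
\eeq
The differences between down quark and lepton masses are attributed to order
one coefficients, as in Ref.~\cite{C}.\footnote{Neutrino masses can be added
without affecting what follows. Promote matter parity to the $Z_4$ subgroup
of $3(B-L)$, which forbids Majorana masses. Add three right-handed neutrinos
and three flavons $\xi_i\sim10^{-12}$ with charges opposite to those of the
$L_i$, all six being odd under a new $Z_2$. This gives an arbitrary Dirac mass
matrix, and the $\xi_i$ enter all other operators at least quadratically.}

\subsection{Flavor Violation}

Kinetic terms and soft masses may also involve conjugate flavons. Because
$Q_8$ has no invariant with three doublets, the splitting within $Q_a$ or
$E_a$ starts at $\phi_t^2\sim\lambda^4$. In $(S_3)^3$ it is linear in
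$V_{cb}$. No two singlets of the same type have charges that differ by 0 or 8,
so their mixing has order at least 6, that of $\phi_t\phi_c$. The mixing of
$Q_a$ with $Q_3$ has order 2, and that of $E_a$ with $E_3$ has order 6.

Diagonalizing the Yukawa matrices adds the following rotations. The angle
between $U_1$ and $U_2$ is at most $h_u/h_c\sim\lambda^4$. The light $U$ fields
mix with $U_3$ at order 6, and the light $D$ fields with $D_3$ at order 5. The
angle between $D_1$ and $D_2$, or $L_1$ and $L_2$, is
$|\phi_s^\dagger\phi_d|/|\phi_s|^2$. This is never more than $\lambda^2$. In
the vacuum of Section 2 it vanishes, up to corrections
$\phi_t^2h_d/h_s\sim\lambda^6$.

The mass insertions $\delta_{12}=m^2_{12}/m^2$ are then
\beq
\delta^Q_{12},\ \delta^U_{12},\ \delta^E_{12}=O(\lambda^4),\qquad
\delta^D_{12},\ \delta^L_{12}=O(\lambda^6).
\eeq
We may estimate the $\Delta F=2$ coefficients as
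$\alpha_s^2\delta\delta'/m^2$, with $\alpha_s\simeq0.075$. For order one
phases, Ref.~\cite{INP} bounds the scale of these operators by
$1.6\times10^4$~TeV (left-left, $K$ mixing), $3.2\times10^5$~TeV (left-right,
$K$ mixing) and $1.5\times10^4$~TeV (left-right, $D$ mixing). The
corresponding limits on $m$ are about 3, 14 and 3~TeV. Nucleon decay will
require masses of this size in any case.

For $\mu\rightarrow e\gamma$, Ref.~\cite{C} obtains $\delta^E_{12}<0.023$ at
$m=300$~GeV from a branching fraction limit of $4.9\times10^{-11}$. The
present limit, $1.5\times10^{-13}$ \cite{MEG}, lowers this to
$1.3\times10^{-3}$. Since the bound grows as $m^2$ at fixed mass ratios, it is
easily met. The flavor symmetry does not control flavor-blind CP phases, and I
do not address them.

\section{Nucleon Decay}

\subsection{Dressing the Operators}

Let parentheses around superfields denote SU(2)$_L$ contractions, with color
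antisymmetrized. Superfields commute, so the Schouten identity gives
$(Q_aQ_b)(Q_cL)+\mbox{cyclic}=0$. Two operators remain for each lepton flavor:
\beq
T_1=-\frac12(Q_1Q_1)(Q_2L),\qquad T_2=\frac12(Q_2Q_2)(Q_1L).
\eeq
The same identity gives $T_a=-\frac13\epsilon^{bc}(Q_aQ_b)(Q_cL)$. Thus $T_a$
transforms like $Q_a$ under SU(2) rotations of the two light generations.

Consider any theory in which nucleon decay is dominated by
\beq
W=\sum_\ell g^a_\ell\,T_a(L_\ell),
\label{eq:W}
\eeq
and in which the two light squark doublets are degenerate and unmixed with the
third. Inside loops we neglect the Yukawa couplings and $A$ terms of $Q_{1,2}$,
as well as electroweak breaking. The gaugino and slepton masses are arbitrary.

{\em The dimension-six Lagrangian is then of the form
$\sum_\ell v^a_\ell M_a(l_\ell)$ for one fixed pair of operators $M_a$, with
$v^a_\ell=\sum_{\ell'}g^a_{\ell'}K_{\ell'\ell}$. This holds to all orders in
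the gauge and third generation Yukawa couplings, which affect only the matrix
$K$.}

To prove this, note that all interactions other than (\ref{eq:W}) respect a
U(2) acting on $Q_{1,2}$ alone. An operator linear in $g$ must therefore be a
doublet with three units of U(1) charge. At dimension six the only candidates
have the form $qqql$, with three light quark doublets.

Color antisymmetry and Fermi statistics require the product of their spin,
weak isospin and flavor wave functions to be totally symmetric. The three
quarks have total spin $1/2$ and total weak isospin $1/2$, so the first two
wave functions both have mixed permutation symmetry. The product of two mixed
representations contains the symmetric, mixed and antisymmetric ones once
each. For two flavors this leaves exactly one quartet and one doublet. The
quartet cannot be generated and the doublet is unique, which proves the
statement.

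We can now identify $M_a$ at one loop. Write $Q_a=(u_a,d_a)$ and
$L=(\nu,e)$, so that $T_2=u_2d_2u_1e-u_2d_2d_1\nu$. For left-handed fermions
define
\beq
[xy|z]\,l=\epsilon_{\alpha\beta\gamma}(x^\alpha y^\beta)(z^\gamma l),
\eeq
where the parentheses contract spinor indices. Then
\beq
[xy|z]=-[yx|z],\qquad [xy|z]+[yz|x]+[zx|y]=0 .
\label{eq:fierz}
\eeq
A gaugino of mass $M$ exchanged between two scalar legs turns them into a
contracted pair of fermions. Up to a common sign, it supplies the factor
\beq
\frac{\alpha}{2\pi}\,(t\cdot t')\,f,\qquad
f=\int_0^\infty\frac{M\,x\,dx}{(x+M^2)(x+m^2)(x+m'^2)},
\eeq
where $t$ and $t'$ are the gauge generators on the two legs. Gluino and bino
exchange weight the three pairings equally, and cancel by
Eq.~(\ref{eq:fierz}) \cite{HMY}.

For the wino, let $f_{qq}$ and $f_{ql}$ be the squark-squark and
squark-slepton loops, and let $F=f_{qq}+f_{ql}$. The charged wino interchanges
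the weak isospin of two unlike legs, with $t\cdot t'=1/2$. In units of
$\alpha_2/4\pi$, the neutrino operators that it produces are
\begin{eqnarray*}
-u_2d_2d_1\nu&\rightarrow&-f_{qq}\,([d_2u_2|d_1]+[u_1d_2|d_2])\,\nu,\\
u_2d_2u_1e&\rightarrow&f_{ql}\,([u_2d_2|d_1]+[d_2u_1|d_2])\,\nu .
\end{eqnarray*}
The neutral wino acts on $-u_2d_2d_1\nu$ with $t_3t_3'=+1/4$ for the pairing
$[d_2d_1|u_2]$, and $-1/4$ for the other two. These terms do {\em not} cancel.
By Eq.~(\ref{eq:fierz}) they sum to $F[d_1d_2|u_2]\nu$ in the same units.

The electron operators follow from the weak isospin rotation
$u\rightarrow d$, $d\rightarrow-u$, $\nu\rightarrow e$, $e\rightarrow-\nu$.
Altogether $T_a\rightarrow(\alpha_2F/4\pi)M_a$, where\footnote{This overall
factor is half the one quoted in Ref.~\cite{MK}. No ratio depends on it.}
\begin{eqnarray}
M_2&=&\left([d_1d_2|u_2]+[u_2d_2|d_1]+[d_2u_1|d_2]\right)\nu\nonumber\\
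&+&\left([u_1u_2|d_2]+[d_2u_2|u_1]+[u_2d_1|u_2]\right)e,
\label{eq:M}
\end{eqnarray}
and $M_1$ is $-M_2$ with $1\leftrightarrow2$. The first term in each line comes
from the neutral wino.

Now choose the basis $d_1=d$, $d_2=s$, and write $\ct=\cos\theta_C$,
$\st=\sin\theta_C$. Dropping the charm quark, we have $u_1\rightarrow\ct u$ and
$u_2\rightarrow\st u$. The operators with one strange quark and a neutrino have
strong isospin 0 or 1:
\beq
O_0=[ud|s]=[us|d]-[ds|u],\qquad O_1=[us|d]+[ds|u].
\eeq
Omitting the term with two strange quarks, Eq.~(\ref{eq:M}) becomes
\begin{eqnarray}
M_2&=&\st O_1\nu+\st\left(\st[ud|u]-\ct[us|u]\right)e,\nonumber\\
M_1&=&\left(\ct[ds|u]-\ct O_0+\st[ud|d]\right)\nu\nonumber\\
&&+\ \ct\left(\st[ud|u]-\ct[us|u]\right)e .
\end{eqnarray}
In terms of $v_d=v^1$ and $v_u=\ct v^1+\st v^2$, we find for each lepton flavor
\begin{eqnarray}
{\cal L}&=&v_u\left(\st[ud|u]-\ct[us|u]\right)e\nonumber\\
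&+&\left\{\left(v_u-\frac{\ct}{2}v_d\right)O_1-\frac{3\ct}{2}v_dO_0
+\st v_d[ud|d]\right\}\nu .
\label{eq:L}
\end{eqnarray}
Below the weak scale, QCD rescales all these operators by a common factor,
since they belong to a single chiral multiplet.

The neutral wino part of Eq.~(\ref{eq:L}) is $v_u[ds|u]\nu$. If it is removed,
we recover the relative coefficients in Eq.~(2.5) of Ref.~\cite{MK}. The
omission is harmless in minimal SU(5), where $v_u$ is suppressed by $m_u/m_c$.
But $v_u$ is also the coefficient of the charged lepton operators. The term
therefore matters precisely when $p\rightarrow K^0\ell^+$ is visible.

\subsection{Relations Among the Rates}

We work in the isospin limit and neglect QED corrections and the electron and
muon masses. The width to a meson $P$ is then
\beq
\Gamma=\frac{m_N}{32\pi}\left(1-\frac{m_P^2}{m_N^2}\right)^2|{\cal A}|^2,
\eeq
where ${\cal A}$ is a sum of coefficients times form factors \cite{AISS}. Label
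$(u,d)$, $(p,n)$ and $(K^+,K^0)$ by $1,2$. Isospin allows two kaon form
factors:
\beq
\langle K_j|[q_ks|q_l]|N_i\rangle=\frac{w_0}{2}\epsilon_{kl}\delta_{ij}
+\frac{w_1}{2}(\delta_{ki}\epsilon_{lj}+\delta_{li}\epsilon_{kj}).
\eeq
In particular,
\begin{eqnarray}
&&\langle K^+|O_0|p\rangle=\langle K^0|O_0|n\rangle=w_0,\nonumber\\
&&\langle K^0|[us|u]|p\rangle=-\langle K^+|O_1|p\rangle
=\langle K^0|O_1|n\rangle=w_1 .
\end{eqnarray}
For pions we define $w_\pi=\langle\pi^0|[ud|u]|p\rangle$, and isospin gives
$|\langle\pi^+|[ud|d]|p\rangle|=\sqrt2\,w_\pi$. For numerical purposes I use
the lattice values $w_0=0.139$, $w_1=0.057$ and $w_\pi=0.134$~GeV$^2$, which
have errors of 10--15\% \cite{AISS}.

Regard $v_u$ and $v_d$ as vectors in lepton flavor space. Summing over
neutrino flavors, Eq.~(\ref{eq:L}) gives
\begin{eqnarray}
\Gamma_p\equiv\Gamma(p\rightarrow K^+\bar\nu)&=&\Gamma_0\,|v_u+a_pv_d|^2,
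\nonumber\\
\Gamma_n\equiv\Gamma(n\rightarrow K^0\bar\nu)&=&\Gamma_0\,|v_u-a_nv_d|^2,
\nonumber\\
\Gamma_\pi\equiv\Gamma(p\rightarrow\pi^+\bar\nu)&=&
2\rho\,\st^2\,\Gamma_0\,|v_d|^2,\label{eq:rates}\\
\Gamma(p\rightarrow K^0\ell^+)&=&\ct^2\,\Gamma_0\,|v_{u\ell}|^2,\nonumber\\
\Gamma(p\rightarrow\pi^0\ell^+)&=&\rho\,\st^2\,\Gamma_0\,|v_{u\ell}|^2 .
\nonumber
\end{eqnarray}
Here $\Gamma_0=(m_N/32\pi)(1-m_K^2/m_N^2)^2w_1^2$, and
\beq
a_{p,n}=\frac{\ct}{2}\left(\frac{3w_0}{w_1}\mp1\right)\simeq3.08,\ 4.05,
\qquad
\rho=\left[\frac{(m_N^2-m_\pi^2)\,w_\pi}{(m_N^2-m_K^2)\,w_1}\right]^2
\simeq10.2 .
\eeq
The neutron widths to pions follow from isospin.

There are three consequences. The first is a {\em sum rule}. Let
$\omega=a_n/(a_p+a_n)$. The interference terms cancel in the combination
\beq
\omega\Gamma_p+(1-\omega)\Gamma_n=\Gamma_0\left(|v_u|^2+a_pa_n|v_d|^2\right).
\eeq
Writing $\Gamma_K=\Gamma(p\rightarrow K^0e^+)+\Gamma(p\rightarrow K^0\mu^+)$,
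we obtain
\beq
\omega\Gamma_p+(1-\omega)\Gamma_n\ \geq\
\frac{\Gamma_K}{\ct^2}+\frac{a_pa_n}{2\rho\st^2}\,\Gamma_\pi ,
\label{eq:sum}
\eeq
with equality if and only if $v_{u\tau}=0$. Numerically,
\[
0.57\,\Gamma_p+0.43\,\Gamma_n\geq1.05\,\Gamma_K+12\,\Gamma_\pi .
\]

The second is a {\em triangle inequality}. The two vectors in $\Gamma_p$ and
$\Gamma_n$ differ by $(a_p+a_n)v_d$, so that
\beq
\left|\sqrt{\Gamma_p}-\sqrt{\Gamma_n}\right|\ \leq\
\frac{a_p+a_n}{\sqrt{2\rho}\,\st}\sqrt{\Gamma_\pi}\ \leq\
\sqrt{\Gamma_p}+\sqrt{\Gamma_n}\,.
\label{eq:tri}
\eeq
The coefficient in the middle is about 7.0.

The third is a fixed ratio, whose Cabibbo factor is already present in the
operators of Ref.~\cite{MK}:
\beq
\frac{\Gamma(p\rightarrow\pi^0\ell^+)}{\Gamma(p\rightarrow K^0\ell^+)}
=\rho\tan^2\theta_C\simeq0.54 .
\label{eq:pi}
\eeq
Its hadronic uncertainty is roughly 30\%. The large value of $\rho$ offsets
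most of the Cabibbo suppression, so the pion mode cannot be neglected as it
was in Ref.~\cite{C}. In this whole class of theories, the limit
$\tau(p\rightarrow\pi^0e^+)>2.4\times10^{34}$~yr \cite{SKpi} implies
$\tau(p\rightarrow K^0e^+)>1.3\times10^{34}$~yr at the central value of
$\rho$. The direct limit of Ref.~\cite{SKK} is $1.0\times10^{33}$~yr.

{\em Conditions (\ref{eq:sum}), (\ref{eq:tri}) and (\ref{eq:pi}) are also
sufficient.} Given rates that obey (\ref{eq:tri}), we can choose two vectors
$x$ and $y$ with
\[
|x|^2=\frac{\Gamma_p}{\Gamma_0},\qquad |y|^2=\frac{\Gamma_n}{\Gamma_0},\qquad
|x-y|^2=\frac{(a_p+a_n)^2\,\Gamma_\pi}{2\rho\st^2\,\Gamma_0}.
\]
Then $v_u=\omega x+(1-\omega)y$ and $v_d=(x-y)/(a_p+a_n)$ reproduce the three
neutrino rates. By (\ref{eq:sum}), $|v_u|^2\geq\Gamma_K/\ct^2\Gamma_0$. A common
unitary rotation in lepton space can therefore give $v_u$ the required $e$ and
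$\mu$ components, placing the remainder in the $\tau$ direction. The $\pi^0$
rates then follow from (\ref{eq:pi}). Every $v$ arises from some $g$, so no
further constraint on these rates exists.

Finally, one bound needs almost no hadronic information. Provided only that
$|w_0/w_1|>1/3$, we have $0<\omega<1$ and $a_pa_n>0$. Eq.~(\ref{eq:sum}) then
gives
\beq
\Gamma_K\leq\cos^2\theta_C\,\max(\Gamma_p,\Gamma_n).
\label{eq:max}
\eeq
Equality holds if and only if $v_d=0$ and $v_{u\tau}=0$. In that case
\beq
\Gamma_p:\Gamma_K:\Gamma_n=1:\cos^2\theta_C:1,\qquad\Gamma_\pi=0,
\label{eq:111}
\eeq
whatever the form factors may be. The reason is that $M_2$ has no isoscalar
part in the kaon channels, so a single reduced matrix element governs all
three decays.

\subsection{The $(S_3)^3$ Model Revisited}

In the up quark mass basis, the operator of Refs.~\cite{CHM,C} is proportional
to
\beq
h_s\,(T_2+\lambda T_1)(L_1)-h_d\,T_1(L_2)+O(h_d)\,T_2(L_2).
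\label{eq:s3}
\eeq
Since $Q_2+\lambda Q_1$ is the strange quark doublet, the first term has
$v_d=0$. Without the neutral wino, its neutrino operator is $v_u[us|d]\nu$, and
\[
\Gamma_p:\Gamma_K:\Gamma_n=\left(\frac{w_0-w_1}{2w_1}\right)^2:\ct^2:
\left(\frac{w_0+w_1}{2w_1}\right)^2 .
\]
With the chiral Lagrangian value $w_0/w_1=1.6/0.70$ \cite{MK} and
$\ct\simeq1$, this reproduces Eq.~(\ref{eq:old}). The complete result for this
term is Eq.~(\ref{eq:111}).

The second term in (\ref{eq:s3}) was dropped in deriving Eq.~(\ref{eq:old}), but
it is also important. It has $v_d=\ct v_u$, and its $v_u$ is
$r=h_d/(\st h_s)\simeq0.22$ times that of the first term. The third term is
less important by a power of $\lambda$. Omitting it, Eq.~(\ref{eq:rates}) gives
\begin{eqnarray}
\Gamma_p:\Gamma(p\rightarrow K^0e^+):\Gamma_n
&=&1+r^2(1+\ct a_p)^2:\ct^2:1+r^2(1-\ct a_n)^2\nonumber\\
&\simeq&1.8:0.95:1.4 .
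\end{eqnarray}
Thus $K^0e^+$ is not the leading proton mode of the $(S_3)^3$ model, and nearly
half of its $K^+\bar\nu$ events contain a $\bar\nu_\mu$.

These numbers are not sharp, because $h_d$ enters (\ref{eq:s3}) with its own
order one coefficient. Nor can the term be forbidden, since the flavons for
$h_d$ and $h_s$ lie in the same representation of $(S_3)^3$. This is why they
have different charges in the present model.

\subsection{The $Q_8\times Z_{16}$ Prediction}

The operators $QQQL_1$, $QQQL_2$ and $QQQL_3$ need flavon charges $-7$, $3$ and
$4$. For three light quark doublets, Table~1 gives orders $7$, $\geq12$ and
$\geq12$. The leading term is
\beq
W=\frac{C}{M_*}\,\phi_b\,\phi_s^a\,T_a(L_1),
\eeq
with $C$ of order one. There is only one $Q_8$ invariant contraction of two
doublets, and it is the one that appears in the strange quark Yukawa coupling
$\phi_s^aQ_aD_2H_d$. In the down quark mass basis, therefore, $g^1=0$ and
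$v_d=0$, for any direction of the vev $\phi_s$. We conclude that
\beq
\Gamma(p\rightarrow K^+\bar\nu_e):\Gamma(p\rightarrow K^0e^+):
\Gamma(n\rightarrow K^0\bar\nu_e)=1:\cos^2\theta_C:1 .
\label{eq:final}
\eeq
The model saturates the bound (\ref{eq:max}), and has no $\pi\bar\nu$ modes at
this order.

We must still check the corrections. The leading coefficient has order 7 and
the leading amplitude, which contains $\st$, has order 8. The corrections from
$QQQL$ are as follows.
\begin{enumerate}
\item Below order 12, every odd product of charge $-7$ or $1$ is $\phi_s$ times
powers of $\phi_b$ and $\phi_t^2$. Powers of $\phi_b$ do not change its
direction, and $\phi_t^2$ changes it by $\lambda^4$.
\item The strange quark mass eigenstate differs from $\phi_s^aQ_a$, within the
doublet, by $(h_d/h_s)^2$ and by a product of two third generation entries of
(\ref{eq:yuk}). Both effects are of relative size $\lambda^4$. So are the
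corrections from the kinetic terms.
\item The squark splitting is $O(\lambda^4)$. This also limits the failure of
the gluino and bino cancellations.
\item Converting $Q_3$ to a light quark costs $\lambda^2$. Operators with one
$Q_3$ thus contribute at orders $9+2$, $\geq12+2$ and $10+2$ for $L_1$, $L_2$
and $L_3$. Those with two contribute at order $7+4$ or higher.
\end{enumerate}
Each of these gives an amplitude of order 11 or more. In addition, the mixing
of $L_1$ with the muon is at most $\lambda^2$, and changes rates by at most
$\lambda^4$.

The $UUDE$ operators can be dressed by higgsinos \cite{GN} as well as by
gauginos. Table~1 gives the orders of their coefficients:
\[
\begin{array}{c|ccc|ccc}
 & D_1E_a&D_2E_a&D_3E_a&D_1E_3&D_2E_3&D_3E_3\\ \hline
U_1U_3&7&5&4&*&9&6\\
U_1U_2&*&9&6&*&11&8\\
U_2U_3&*&*&*&9&*&*
\end{array}
\]
Each leg must end as a light fermion. It can stay right-handed, through the
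mixings of Section 3.1, or become left-handed at a Yukawa vertex. The
respective costs are at least
\[
\begin{array}{c|cccccccc}
 &U_1&U_2&U_3&D_1&D_2&D_3&E_a&E_3\\ \hline
\mbox{stay}&0&4&6&0&0&5&0&6\\
\mbox{flip}&8&4&2&7&5&4&5&2
\end{array}
\]
A gaugino flips no legs, and the lowest total is $5+6=11$. A higgsino flips one
$U$ and either $D$ or $E$. Its lowest total is $4+2+4=10$, from
$U_1U_3D_3E_a$, and all others are at least 12. The contributions of orders 10
and 11 have a right-handed charged lepton, so they do not interfere with the
leading amplitude. Hence $UUDE$ changes the rates only at relative order
$\lambda^4$.

The corrections to Eq.~(\ref{eq:final}) are therefore $O(\lambda^3)$, and rates
to muons, $\bar\nu_\mu$ and $\bar\nu_\tau$ are relatively $O(\lambda^4)$ in the
flavor basis. This power counting assumes that the gaugino and higgsino masses
are comparable. Although $\lambda^3\simeq1\%$, factors such as $a_n$ and the
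larger gluino coupling can amplify it. I estimate the accuracy of
Eq.~(\ref{eq:final}) to be about 10\%.

The total rate is less certain. We have
$v_u=\st A\,(\alpha_2F/4\pi)\,Ch_bh_s/M_*$, where $A\simeq10$ is the
renormalization between $M_*$ and the hadronic scale \cite{MK}. For a common
sfermion mass $m\gg M_2$, we have $F=2M_2/m^2$. Taking $\alpha_2=0.032$,
\begin{eqnarray}
\tau(p\rightarrow K^+\bar\nu_e)&\simeq&\frac{2\times10^{35}\mbox{ yr}}{|C|^2}
\left(\frac{10}{A}\right)^2
\left(\frac{1.5\times10^{-5}}{h_bh_s}\right)^2\nonumber\\
&&\times\left(\frac{1\mbox{ TeV}}{M_2}\right)^2
\left(\frac{m}{30\mbox{ TeV}}\right)^4 .
\end{eqnarray}
The reference value of $h_bh_s$ corresponds to $\tan\beta\simeq5$. By
Eq.~(\ref{eq:pi}), the partial lifetime for $p\rightarrow\pi^0e^+$ is about
twice as long. Its experimental limit \cite{SKpi} requires $m$ above about
15~TeV for these parameters, close to the estimate from kaon mixing. The
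projected HyperKamiokande sensitivity, $7.8\times10^{34}$~yr \cite{HK}, extends
this to about 20~TeV.

\section{Conclusions}

When the light squark doublets are degenerate, symmetry determines the
four-fermion operators that follow from their $QQQL$ couplings. I have used
this fact to find the exact set of allowed kaon and pion rates in that limit,
given by Eqs.~(\ref{eq:sum})--(\ref{eq:pi}). The same analysis shows that the
ratios $0.4:1:2.7$ of the $(S_3)^3$ model omit two effects of leading
importance, neutral wino exchange and decay to $\bar\nu_\mu$.

With the smaller group $Q_8\times Z_{16}$, first generation leptons do dominate.
The modes $p\rightarrow K^+\bar\nu_e$, $p\rightarrow K^0e^+$ and
$n\rightarrow K^0\bar\nu_e$ occur in the ratio $1:0.95:1$, independently of the
strong dynamics, while $p\rightarrow\pi^0e^+$ occurs at about half these rates.
The flavon vevs are assumed here, as they were in the $(S_3)^3$ model. Their
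alignment matters for flavor-changing processes, but not for this prediction.

\begin{thebibliography}{99}
\bibitem{MK} H. Murayama and D.B. Kaplan, Phys. Lett. B {\bf 336} (1994) 221,
hep-ph/9406423.
\bibitem{HM} L.J. Hall and H. Murayama, Phys. Rev. Lett. {\bf 75} (1995) 3985.
\bibitem{CHM} C.D. Carone, L.J. Hall and H. Murayama, Phys. Rev. D {\bf 53}
(1996) 6282, hep-ph/9512399.
\bibitem{C} C.D. Carone, ``$(S_3)^3$ Theories of Flavor,'' hep-ph/9607323.
\bibitem{HLMT} R. Harnik, D.T. Larson, H. Murayama and M. Thormeier,
hep-ph/0404260.
\bibitem{PeV} ``Flavor Symmetry and Proton Decay in PeV-Scale Supersymmetry,''
arXiv:2510.13617.
\bibitem{IKK} E. Itou, Y. Kajiyama and J. Kubo, Nucl. Phys. B {\bf 743} (2006)
74; hep-ph/0611052.
\bibitem{EFT} A. Bas i Beneito {\em et al.}, arXiv:2312.13361.
\bibitem{HHNT} K. Hamaguchi, S. Hor, N. Nagata and H. Takahashi,
arXiv:2409.08747.
\bibitem{BNVflavor} ``Implications of Flavor Symmetries for Baryon Number
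Violation,'' arXiv:2512.14813.
\bibitem{GMNN} H.S. Goh, R.N. Mohapatra, S. Nasri and S.-P. Ng, hep-ph/0311330.
\bibitem{Sev} M. Severson, arXiv:1506.08468.
\bibitem{ACJMS} R. Alonso, H.-M. Chang, E.E. Jenkins, A.V. Manohar and
B. Shotwell, arXiv:1405.0486; see also arXiv:2510.08682.
\bibitem{NS} Y. Nir and N. Seiberg, Phys. Lett. B {\bf 309} (1993) 337.
\bibitem{Q8} M. Frigerio, hep-ph/0505144.
\bibitem{INP} G. Isidori, Y. Nir and G. Perez, arXiv:1002.0900.
\bibitem{MEG} MEG II Collaboration, arXiv:2504.15711.
\bibitem{HMY} V.M. Belyaev and M.I. Vysotsky, Phys. Lett. B {\bf 127} (1983)
215; J. Hisano, H. Murayama and T. Yanagida, Nucl. Phys. B {\bf 402} (1993) 46.
\bibitem{AISS} Y. Aoki, T. Izubuchi, E. Shintani and A. Soni, arXiv:1705.01338.
\bibitem{SKpi} A. Takenaka {\em et al.} (Super-Kamiokande), Phys. Rev. D
{\bf 102} (2020) 112011.
\bibitem{SKK} K. Kobayashi {\em et al.} (Super-Kamiokande), Phys. Rev. D
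{\bf 72} (2005) 052007.
\bibitem{GN} T. Goto and T. Nihei, hep-ph/9808255; K.S. Babu and M.J. Strassler,
hep-ph/9808447.
\bibitem{HK} K. Abe {\em et al.} (Hyper-Kamiokande), arXiv:1805.04163.
\end{thebibliography}

\end{document}
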